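\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathrsfs}
\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theo]{\textbf{Lemma}}
\newtheorem{prop}[theo]{\textbf{Proposition}}
\newcommand{\hole}{\bullet}
\newcommand{\bit}{{\rm bit}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Sys}{\mathscr{S}}
\newcommand{\Ztr}{\mathbb{Z}/3\mathbb{Z}}
\newcommand{\PSPACE}{{\sf PSPACE}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\EXPTIME}{{\sf EXPTIME}}

\title{Context unification with one regular constraint,\\ and the rank of unifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
{\footnotesize \begin{center}
{\bf Abstract. } We construct a regular tree language such that context unification, with membership constraints in this one language, is \PSPACE-complete. Smallest solutions can then have doubly exponential size, and admit no polynomial compression by tree straight-line programs.

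We also give an equation without constraints, in three context variables, whose most general unifiers have unbounded Strahler number. This disproves the strong form of the rank-bound conjecture of Levy and Villaret.
\end{center}
}

\bigskip

A context is a term with one hole, into which another term can be plugged. Context unification is the problem of deciding whether a finite system of equations between terms has a solution, when some unknowns stand for terms and others for contexts. If no function symbol has more than one argument, contexts are words, and this is the satisfiability problem for word equations, solved by G.~Makanin \cite{Mak}. If the unknowns may use their arguments any number of times, one gets second-order unification, which W.~Goldfarb proved undecidable \cite{Gol}.

The problem is due to H.~Comon \cite{Com} and M.~Schmidt-Schau\ss\ \cite{SS}. It often comes with \emph{regular constraints}, which require certain terms to be accepted by a finite tree automaton. These express the sorts in Comon's setting, and they appear in the reduction of linear second-order unification to context unification by J.~Levy and M.~Villaret \cite{LV0}. After two decades, A.~Je\.z proved that context unification is in \PSPACE\ \cite{J1}, and that it is in \EXPTIME\ in the presence of regular constraints \cite{J2}.

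Much less is known about lower bounds. When the automata are part of the input, hardness comes from the automata alone: deciding whether they accept a common element is \PSPACE-complete for words \cite{Koz} and \EXPTIME-complete for trees \cite{Sei}. To measure the difficulty of the \emph{equations}, one has to fix the constraint languages. The best lower bound that we know of is then \NP-hardness, which already holds for word equations without constraints.

There were reasons to think that this bound might be sharp. For word equations, membership in \NP\ would follow from a singly exponential bound on shortest solutions, by a compression theorem of W.~Plandowski and W.~Rytter \cite{PR}. J.~Day and F.~Manea proved it for word equations in which each variable occurs at most once on each side \cite{DM}. Stratified context unification \cite{LSV}, well-nested context unification \cite{LNV}, and context unification with one context variable \cite{GGST} are all in \NP.

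We determine the complexity of the problem with fixed constraints.

\begin{theo}\label{theo;main}
There is a regular tree language $\calL$, over a signature with one binary symbol and four constants, such that context unification with constraints in $\calL$ is \PSPACE-complete. It is already hard for systems made of one constraint and of one equation, in which each variable occurs once on each side.

For every fixed finite signature, and every fixed finite family of regular tree languages, the problem is in \PSPACE.
\end{theo}

The new part is the lower bound. The upper bound is an adaptation of Je\.z's algorithm, and we include a proof of it for completeness.

Our other results concern the \emph{rank}, or Strahler number, of a term, that is, the height of the largest complete binary tree that embeds in it topologically.

\begin{theo}\label{theo;size}
For the same language $\calL$, and every $m\geq 1$, there is a satisfiable system of size $O(m)$, of the form above, such that under every solution the two sides of the equation have rank at least $2^m-1$, hence at least $2^{2^m-1}$ leaves.

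Conversely, every satisfiable system of size $n$ with constraints in $\calL$ has a solution of size at most $2^{2^{n^{O(1)}}}$.
\end{theo}

A linear tree straight-line program of size $s$ produces a term with at most $2^{O(s)}$ nodes. Hence these systems have no solution that such a program describes in polynomial size, although this kind of compression is the usual way to put fragments of context unification in \NP.

The rank was brought into the subject by Levy and Villaret \cite{LV1}, in order to reduce context unification to word equations with regular constraints (see also \cite{Vil}). Their \emph{rank-bound conjecture} says that a solvable equation has a solution whose rank is bounded by a computable function of the size of the equation. This now follows from decidability. They also proposed a stronger form, on which decidability has no bearing: the bound should hold for \emph{every most general unifier}. We show that this is false.

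\begin{theo}\label{theo;rank}
Let $f$ be a binary symbol and $a$ a constant. The equation
\[ X(Y(Z(f(a,a)))) \;=\; Z(f(X(a),Y(a))), \]
without constraints, has most general unifiers under which its sides have arbitrarily large rank.
\end{theo}

All our lower bounds come from one family of equations, whose solutions can be described completely. A solution is the record of a walk among tuples of terms, in which one entry changes at a time, and every tuple visited survives as a subterm of the final term. A tree automaton can therefore inspect every step. We let it read one bit in each entry, and require the resulting word to lie in a given regular language. The equation then expresses that two words are connected by single bit flips inside this language, and the hardness of this question follows from a theorem of M.~Wrochna \cite{Wro}.

The first section describes the equations, and proves Theorem \ref{theo;rank}, for which no constraint is needed. Sections \ref{sec;lang} and \ref{sec;lift} contain the reduction, and Section \ref{sec;upper} the upper bound. We do not settle whether context unification \emph{without} constraints is in \NP.

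\section{Context equations, and a first example}\label{sec;eq}

\subsection{Conventions on terms and equations.}

\paragraph{Terms and contexts.}
A \emph{signature} is a set of symbols with arities, containing at least one constant. Terms are finite ordered trees, and their size is their number of nodes. A \emph{context} is a term with exactly one occurrence of an extra constant $\hole$, the hole, which is not counted in its size. We write $At$, or $A(t)$, for the result of plugging $t$ into the hole of $A$. In the same way contexts form a monoid, whose unit $\hole$ is called the trivial context. The map $t\mapsto At$ is injective. The \emph{depth} $d(A)$ is the distance from the root to the hole, so that $d(AB)=d(A)+d(B)$.

\paragraph{Systems and unifiers.}
We use term variables, of arity $0$, and context variables, of arity $1$. A term without variables is \emph{ground}. A \emph{substitution} replaces term variables by terms, and context variables by contexts, possibly trivial. A \emph{system} is a finite list of equations $s=t$ and of constraints $t\in L$, where $L$ is a regular set of ground terms. Its size is the total size of its terms. A \emph{solution} is a ground substitution that makes all its equations and constraints true. One may restrict constraints to variables, at the cost of an equation $x=t$ for each of them.

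A \emph{unifier} of an equation is a substitution, not necessarily ground, that makes its two sides identical. A unifier $\sigma$ is an \emph{instance} of $\theta$ if there is a substitution $\rho$ such that $\sigma(V)=\rho(\theta(V))$ for all variables $V$ of the equation. A unifier $\theta$ is \emph{most general} if every unifier of which $\theta$ is an instance is itself an instance of $\theta$.

\paragraph{Rank.}
A leaf has rank $0$. If the largest of the ranks of $t_1,\dots,t_m$ is $r$, then $g(t_1,\dots,t_m)$ has rank $r+1$ when $r$ is attained at least twice, and rank $r$ otherwise. We will use three immediate properties. A term has at least the rank of any of its subterms. A term containing two disjoint occurrences of subterms of rank at least $r$ has rank at least $r+1$. A term of rank $r$ has at least $2^r$ leaves.

\subsection{A cyclic family of equations.}

Let $k\geq 1$. We work over an arbitrary signature, possibly infinite, with a symbol $F$ of arity $k+1$ and constants $b_0,\dots,b_k$, not necessarily distinct. Indices are taken modulo $k+1$. For each $j$, consider the equation
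\[ (E_j)\qquad X_jX_{j+1}\cdots X_{j+k}\,Z\,F(b_0,\dots,b_k)\;=\;Z\,F(X_0b_0,\dots,X_kb_k) \]
in the context variables $X_0,\dots,X_k,Z$.

A \emph{configuration} $(j;A_0,\dots,A_k;C)$ consists of an index $j$ and of a solution $X_i\mapsto A_i$, $Z\mapsto C$ of $(E_j)$. Its \emph{entries} are the terms $t_i=A_ib_i$, its \emph{core} is $F(t_0,\dots,t_k)$, and its \emph{value} is
\[ T\;=\;A_j\cdots A_{j+k}\,C\,F(b_0,\dots,b_k)\;=\;C\,F(t_0,\dots,t_k).\]
For any $j$ and $C$, the tuple $(j;\hole,\dots,\hole;C)$ is a configuration. We call it \emph{initial}.

\paragraph{Two moves.}
A \emph{rotation} transforms $(j+1;A_0,\dots,A_k;C)$, of value $T$, into
\[(j;A_0,\dots,A_k;A_jC).\]
Since $A_{j+k+1}=A_j$, both sides of $(E_j)$ become $A_jT$. So this is a configuration, and it has the same entries.

A \emph{graft} is applied to a configuration of index $j$, of value $T$. It keeps the index and all the contexts except $A_j$, which is replaced by $GA_j$, where
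\[ G=C\,F(t_0,\dots,t_{j-1},\hole,t_{j+1},\dots,t_k).\]
We say that this is a graft \emph{at $j$}. The entry $t_j$ becomes $Gt_j=T$, and the other entries do not change. Thus both sides of $(E_j)$ become $GT$, and we again have a configuration.

Read backwards, these moves are Nielsen transformations, of the kind used by Levy \cite{Lev} for equations in which no variable occurs more than twice. The point of our equations is that no other case arises.

\begin{prop}\label{prop;moves}
Every configuration is obtained from an initial one by a sequence of rotations and grafts.
\end{prop}

{\it Proof.} We argue by induction on the sum of the sizes of $A_0,\dots,A_k,C$. Let $(j;A_0,\dots,A_k;C)$ be a configuration that is not initial. If $A_j$ is trivial, the same contexts solve $(E_{j+1})$, and our configuration is the rotation of that one. Going back at most $k$ such steps, we may assume that $A_j$ is not trivial.

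Let $p$ and $q$ be the positions, in the value $T$, of the holes of $A_j$ and of $C$. Suppose first that $p$ is equal to $q$, or is an ancestor of $q$. Then $C=A_jC'$ for some context $C'$. Cancelling $A_j$ on the left in $(E_j)$ gives
\[ A_{j+1}\cdots A_{j+k}A_j\,C'\,F(b_0,\dots,b_k)=C'\,F(t_0,\dots,t_k).\]
So $(j+1;A_0,\dots,A_k;C')$ is a smaller configuration, and ours is its rotation.

In the remaining case, let $q_j$ be the child of $q$ at which the entry $t_j=A_jb_j$ occurs. This entry is larger than $A_j$, so it is not a subterm of $A_j$. Hence $p$ and $q_j$ lie on a common branch, and $p$ must be $q_j$ or a descendant of $q_j$. It follows that $A_j=GA'$ for some context $A'$, with $G$ as above. The right side of $(E_j)$ is $Gt_j$, and cancelling $G$ gives
\[ A'A_{j+1}\cdots A_{j+k}\,C\,F(b_0,\dots,b_k)\;=\;t_j\;=\;GA'b_j\;=\;C\,F(t_0,\dots,A'b_j,\dots,t_k).\]
So replacing $A_j$ by $A'$ produces a smaller configuration, and ours is its graft. $\square$

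\paragraph{What a solution remembers.}
Given a sequence of moves, list the indices at which its grafts are made. A \emph{run} is a maximal block of equal consecutive indices in this list.

\begin{lemma}\label{lem;history}
In a sequence of moves, the core of each configuration is a subterm of its value and of all later values. If the sequence has $D$ runs, the last value has rank at least $\lfloor D/2\rfloor$.
\end{lemma}

{\it Proof.} A move replaces the value $T$ by $A_jT$ or by $GT$, and this gives the first assertion. Let $U$ be the core at some stage. A later graft replaces an entry by the current value, which contains $U$. After two more runs, two different entries contain $U$, so the rank of the core is greater than that of $U$. The second assertion follows by induction. $\square$

\subsection{Most general unifiers of large rank.}

The equation of Theorem \ref{theo;rank} is $(E_0)$ for $k=1$, $F=f$ and $b_0=b_1=a$. As an illustration, start from $(0;\hole,\hole;\hole)$, and apply a graft, a rotation, a graft and a rotation. One finds the solution
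\[ X\mapsto f(\hole,a),\qquad Y\mapsto f(f(a,a),\hole),\qquad Z\mapsto f(\hole,a).\]

\paragraph{Proof of Theorem \ref{theo;rank}.}
Let $w$ denote a starting index together with a sequence of moves that leads from it to the index $0$. Let $\theta_w[C]$ be the result of applying $w$ to the initial configuration with context $C$. Here $C$ may contain variables, which we treat as additional symbols of the signature. By Proposition \ref{prop;moves}, the unifiers of the equation are exactly the $\theta_w[C]$.

Take a new context variable $W$, and put $\theta_w=\theta_w[W(\hole)]$. The moves commute with substitutions, and $W$ is the only variable in the values of $\theta_w$. So the instances of $\theta_w$ are exactly the $\theta_w[C]$.

We claim that $\theta_w=\theta_{w'}[C]$ implies $C=W(\hole)$. For a configuration $(j;A_0,A_1;B)$, consider the integer
\[ \gcd\big(d(A_0),\,d(A_1),\,d(B)+1\big).\]
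Each move adds one of these three numbers to another, so this integer is invariant. It equals $2$ for $\theta_w$, and $d(C)+1$ for $\theta_{w'}[C]$. Hence $d(C)=1$. Moreover, the moves change the value of $Z$ only by multiplying it on the left. In this value, the subterm rooted at the parent of the hole is therefore both $W(\hole)$ and $C$. This proves the claim.

Suppose now that $\theta_w$ is an instance of a unifier $\theta$. Then $\theta$ is an instance of some $\theta_{w'}$, hence so is $\theta_w$, and the claim gives $\theta_{w'}=\theta_w$. Thus $\theta$ is an instance of $\theta_w$. This shows that every $\theta_w$ is most general.

Finally, let $w$ start at the index $0$ and consist of $2r$ repetitions of a graft followed by a rotation. It has $2r$ runs, so by Lemma \ref{lem;history} the sides of the equation have rank at least $r$ under $\theta_w$. $\square$

\section{Paths in the hypercube, and legal terms}\label{sec;lang}

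\subsection{A regular language of binary words.}

Let $R\subset\{0,1\}^*$. An \emph{$R$-path} of length $D$ is a sequence of $D+1$ words of $R$, all of the same length, in which any two consecutive words differ in exactly one position. We need a regular $R$ in which such paths are hard to find, and can be very long.

For a finite directed graph $H$, an \emph{$H$-word} is a word over the vertices of $H$ in which every two consecutive letters form an edge.

\begin{theo}[Wrochna \cite{Wro}]\label{theo;wro}
There is a finite directed graph $H$ for which the following problem is \PSPACE-complete. Given two $H$-words of the same length, decide whether one can be turned into the other by changing one letter at a time, all intermediate words being $H$-words.
\end{theo}

The long paths in the next lemma follow a construction of P.~Gopalan, P.~Kolaitis, E.~Maneva and C.~Papadimitriou \cite{GKMP}.

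\begin{lemma}\label{lem;R}
There is a regular language $R\subset\{0,1\}^*$ with the following properties.
\begin{enumerate}
\item It is \PSPACE-hard to decide whether two given words of $R$, of the same length, are joined by an $R$-path.
\item For each $m\geq 1$, there are two words of length $2m+2$ that are joined by an $R$-path, and the shortest such path has length $2^{m+1}-2$.
\end{enumerate}
\end{lemma}

{\it Proof.} Let $H$ be given by Theorem \ref{theo;wro}, and encode a set of vertices of $H$ by its characteristic vector. Let $R_1$ consist of the codes of the sequences $U_1,\dots,U_m$ of non-empty sets of vertices such that, for all $i<m$, every pair in $U_i\times U_{i+1}$ is an edge. This is a regular language. We identify $H$-words with sequences of singletons.

Changing a letter $x$ of an $H$-word into $y$, so as to get an $H$-word, is done by two flips in $R_1$, through the set $\{x,y\}$. Conversely, an element of $R_1$ defines a non-empty box $U_1\times\dots\times U_m$ of $H$-words, and this box is connected under changes of one letter. If two elements of $R_1$ differ by a flip, one of their boxes contains the other. So two $H$-words are connected in the sense of Theorem \ref{theo;wro} if and only if they are joined by an $R_1$-path.

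Next, let $z_0$ be the empty word, and $z_m=0^{2m-2}11$ for $m\geq 1$. Put $P_0=\{z_0\}$ and
\[ P_{m+1}=P_m00\;\cup\;\{z_m01\}\;\cup\;P_m11 .\]
The union $R_2$ of the $P_m$ is regular: it consists of the products of blocks $00$, $01$, $11$ in which the whole prefix before any block $01$ is one of the $z_i$. In $P_{m+1}$, no flip leads from $P_m00$ to $P_m11$, and the only neighbours of $z_m01$ are $z_m00$ and $z_m11$. Since $z_{m+1}=0^{2m}11$, the distance $D_m$ from $0^{2m}$ to $z_m$ in $P_m$ satisfies $D_0=0$ and $D_{m+1}=2D_m+2$. Hence $D_m=2^{m+1}-2$.

We take $R=00R_1\cup 11R_2$. The first two bits are constant along an $R$-path, so both properties hold. $\square$

\subsection{Tuples, weights, and the language $\calL$.}

Let $\Sigma_0$ be the signature with a binary symbol $f$ and four constants $e,c_0,c_1,c_2$. The indices of the $c_i$ are read in $\Ztr$. For $m\geq 1$, we define the \emph{tuple}
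\[ \langle t_0,\dots,t_m\rangle\;=\;f\big(e,\,f(t_0,\,f(t_1,\,\dots f(t_m,e)\dots))\big).\]
A tuple determines its entries. Let $\calW$ be the smallest set of terms that contains $c_0,c_1,c_2$ and is closed under forming tuples.

We identify $\calW$ with the set of ground terms over an infinite signature $\Delta$, made of $c_0,c_1,c_2$ and of one tuple symbol of each arity at least $2$. This also makes every $\Delta$-context a $\Sigma_0$-context. Two observations will be used. First, in an element of $\calW$, every occurrence of a subterm of the form $c_i$ or $f(e,\cdot)$ is a node of the corresponding $\Delta$-term. Indeed the other subterms are $e$, or have the form $f(t,\cdot)$ with $t\in\calW$, and $e\notin\calW$. Second, the rank of an element of $\calW$ over $\Sigma_0$ is at least its rank over $\Delta$. This follows by induction from the first two properties of the rank.

The \emph{weight} $\omega(t)\in\Ztr$ of a ground term or context is the sum of the indices of its leaves $c_i$. Thus $\omega(At)=\omega(A)+\omega(t)$. We put $\bit(t)=0$ if $\omega(t)=0$, and $\bit(t)=1$ otherwise. The \emph{word} of the tuple $\langle t_0,\dots,t_m\rangle$ is
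\[ \bit(t_1)\cdots\bit(t_{m-1}).\]
The first and the last entries are not read. They will serve to adjust weights.

Fix $R$ as in Lemma \ref{lem;R}. An element of $\calW$ is \emph{legal} if the word of every tuple occurring in it belongs to $R$. We define
\[ \calL=\big\{\,\langle t,s_1,\dots,s_m\rangle\in\calW \;:\; t \hbox{ is legal, and } \omega(s_1)=\dots=\omega(s_m)=0\,\big\}.\]

\begin{lemma}\label{lem;reg}
The language $\calL$ is a regular tree language over $\Sigma_0$.
\end{lemma}

{\it Proof.} Call \emph{profile} of an element of $\calW$ its weight, together with whether it is legal. The profile of a tuple, and its membership in $\calL$, are given by regular conditions on the sequence of profiles of its entries. Choose a finite monoid that recognizes these conditions, and the condition of having at least two entries.

Call \emph{lists} the term $e$ and the terms $f(t,l)$, where $t\in\calW$ and $l$ is a list. A bottom-up automaton records whether the term it has read is in $\calW$, is a list, or is neither. For a list, it records the image in the monoid of the sequence of profiles of its entries. For an element of $\calW$, it records the profile and the membership in $\calL$. These data for $f(s,t)$ are determined by those for $s$ and $t$. $\square$

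\section{Lifting paths to solutions}\label{sec;lift}

Let $u=u_1\cdots u_n$ and $v=v_1\cdots v_n$ be two words of $R$, and let $k=n+1$. We read their bits as elements of $\Ztr$. Put $b_0=c_0$ and $b_i=c_{u_i}$ for $1\leq i\leq n$, and choose $b_k\in\{c_0,c_1,c_2\}$ so that
\[ \omega(b_0)+\dots+\omega(b_k)=1 .\]
For $1\leq i\leq n$, put $a_i=c_{u_i-v_i}$. The system $\Sys(u,v)$, over $\Sigma_0$, is
\[
\left\{
\begin{array}{l}
X_0X_1\cdots X_k\,Z\,\langle b_0,\dots,b_k\rangle\;=\;Z\,\langle X_0b_0,\dots,X_kb_k\rangle,\\[4pt]
\big\langle\, Z\,\langle X_0b_0,\dots,X_kb_k\rangle,\;X_1a_1,\dots,X_na_n\,\big\rangle\in\calL .
\end{array}
\right.
\]
It has size $O(n)$, and is computed from $u$ and $v$ in polynomial time. Its equation is $(E_0)$, where $F$ is the tuple symbol of arity $k+1$. For any ground context $A_i$ we have
\begin{equation}\label{eq;target}
\omega(A_ia_i)=\omega(A_ib_i)-v_i .
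\end{equation}

\subsection{From a solution to a path.}

\begin{prop}\label{prop;sound}
If $\Sys(u,v)$ has a solution, then $u$ and $v$ are joined by an $R$-path. If $D$ is the least length of such a path, then under every solution the sides of the equation have rank at least $\lfloor D/2\rfloor$.
\end{prop}

{\it Proof.} Let $X_i\mapsto A_i$, $Z\mapsto C$ be a solution. Put $t_i=A_ib_i$ and $T=C\langle t_0,\dots,t_k\rangle$. By the constraint, $T$ is a legal element of $\calW$. The subterm of $T$ at the hole of $C$ has the form $f(e,\cdot)$, so it is a node of $T$ as a $\Delta$-term. Hence $C$ is a $\Delta$-context, and the $t_i$ belong to $\calW$. In $t_i$, the hole of $A_i$ is occupied by one of $c_0,c_1,c_2$, so $A_i$ is a $\Delta$-context too. Therefore $(0;A_0,\dots,A_k;C)$ is a configuration over $\Delta$.

By Proposition \ref{prop;moves}, it is obtained from an initial configuration over $\Delta$ by a sequence of moves. By Lemma \ref{lem;history}, all the cores met on the way are subterms of $T$, so their words are in $R$. The first core is $\langle b_0,\dots,b_k\rangle$, whose word is $u$. The constraint and (\ref{eq;target}) give $\omega(t_i)=v_i$ for $1\leq i\leq n$, so the word of the last core is $v$.

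Rotations do not change the core, and a run of grafts changes only one entry, hence at most one bit of the word. So there is an $R$-path from $u$ to $v$ whose length is at most the number of runs. In particular there are at least $D$ runs, and Lemma \ref{lem;history} gives the bound on the rank over $\Delta$, hence over $\Sigma_0$. $\square$

\subsection{From a path to a solution.}

Two things have to be arranged for the converse. A graft installs the current value as an entry, so we must be able to choose the weight of this value. Also, the context created by a graft is later applied to many other terms, and the tuples that arise in this way must be legal as well.

\begin{prop}\label{prop;lift}
If $u$ and $v$ are joined by an $R$-path, then $\Sys(u,v)$ has a solution.
\end{prop}

{\it Proof.} We work over $\Delta$. Say that a context is \emph{safe} if it sends every legal term to a legal term. Products of safe contexts are safe. Say that a configuration is \emph{good} if its contexts $A_0,\dots,A_k,C$ are safe, and the word of its core is in $R$. The entries and the value of a good configuration are legal.

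A rotation preserves goodness. In a good configuration, say that an index $j$ is \emph{free} if $j=0$, or if $1\leq j\leq n$ and flipping the $j$-th bit of the word of the core gives a word of $R$. If $j$ is free, the context
\[ \langle t_0,\dots,t_{j-1},\hole,t_{j+1},\dots,t_k\rangle \]
is safe, since the word of this tuple is in $R$ whatever fills the hole. Hence a graft at a free index preserves goodness too.

Let $s=\omega(A_0)+\dots+\omega(A_k)$. A rotation changes neither $s$ nor the entries. A graft at $j$ changes $s$ and $\omega(t_j)$ by the same amount. A sequence of $k+1$ rotations returns to the same index and multiplies the value on the left by each $A_i$ once, so it adds $s$ to the weight of the value. If $s\neq 0$, then $s$ generates $\Ztr$. By rotations we can then reach any index, with a value of any prescribed weight. Following these rotations by a graft, we obtain:

\medskip
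\noindent $(*)$ {\it From a good configuration with $s\neq 0$, and for any free index $j$, one can reach a good configuration in which $t_j$ has any prescribed weight, the other entries being unchanged.}
\medskip

The condition $s\neq 0$ can be maintained. Suppose that we want to add $\delta\in\Ztr$ to $\omega(t_j)$, where $j\neq 0$ is free. We first apply $(*)$ to the index $0$, so as to give $s$ a value outside $\{0,-\delta\}$. This is possible because $\Ztr$ has three elements. The word of the core has not changed, so $j$ is still free. We then apply $(*)$ to the index $j$, and $s$ becomes $s+\delta\neq 0$.

Now start from the good configuration $(0;\hole,\dots,\hole;\hole)$, whose value has weight $1$. A graft at $0$ changes $\omega(t_0)$ from $0$ to $1$. We then have a good configuration with $s=1$, and with $\omega(t_i)=u_i$ for $1\leq i\leq n$. Follow the given $R$-path. When it flips the $j$-th bit, the index $j$ is free, and we set $\omega(t_j)$ equal to the new bit, keeping $s\neq 0$. At the end, we rotate to the index $0$.

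The result is a solution of $(E_0)$ whose value is legal, and such that $\omega(t_i)=v_i$ for $1\leq i\leq n$. By (\ref{eq;target}), it satisfies the constraint. $\square$

\section{Recompression with fixed constraints}\label{sec;upper}

In this section, $\Sigma$ is any fixed finite signature, with arities at most $r$, where $r\geq 1$. The constraints refer to a fixed finite family of regular tree languages. All implied constants depend on these data only.

\begin{prop}\label{prop;upper}
The satisfiability of a system of size $n$ can be decided in space polynomial in $n$. A satisfiable system has a solution of size at most $2^{2^{n^{O(1)}}}$.
\end{prop}

The three compressions below, and the way of counting term variables, are those of Je\.z \cite{J1}. We attach to each letter its action on the states of an automaton, as is usual for regular constraints (see \cite{J2}). Since the automaton is fixed, the list of possible actions is fixed too.

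\subsection{Typed letters, and the algorithm.}

Let $Q$ be the set of states of a complete deterministic bottom-up automaton that recognizes all our languages. Writing $[t]$ for the state reached on $t$, each constraint takes the form $[t]\in P$, with $P\subset Q$.

A \emph{pattern} of arity $m$ is a term without variables in which each of $m$ numbered holes occurs exactly once. Its \emph{type} is the map $Q^m\to Q$ that it induces. We enlarge $\Sigma$ to a signature $\Gamma$ by adding, for each type of a $\Sigma$-pattern of arity at most $r$, infinitely many letters of this arity and type. The automaton then reads $\Gamma$-terms. Every $\Gamma$-pattern of arity at most $r$ has the type of some $\Sigma$-pattern, hence of infinitely many letters.

A \emph{morphism} sends each letter of $\Gamma$ to a pattern of the same arity and type. It extends to terms, fixing the variables. It sends contexts to contexts, and preserves the states of ground terms. There is a morphism that fixes $\Sigma$ and takes its values among finitely many $\Sigma$-patterns. So a system over $\Sigma$ that has a solution over $\Gamma$ has one over $\Sigma$, larger by at most a constant factor. From now on we work over $\Gamma$.

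Write $\Sys\to\Sys'$ if there are a substitution $\theta$ and a morphism $\varphi$ such that $\theta(\Sys)$ and $\varphi(\Sys')$ are the same system. If $\sigma'$ solves $\Sys'$, then $V\mapsto\varphi(\sigma'(V))$ solves $\theta(\Sys)$, and composing with $\theta$ gives a solution of $\Sys$.

The algorithm guesses successive steps $\Sys\to\Sys'$, and keeps only the current system. It accepts when this system has no variables and is true. Each guess of $(\Sys',\theta,\varphi)$ must fit in a fixed polynomial amount of space. In the values of $\theta$ and $\varphi$, a power $g^\ell$ of a unary letter may be written with $\ell$ in binary, and $\varphi$ fixes the letters that are not listed. The equality $\theta(\Sys)=\varphi(\Sys')$ is checked in polynomial time, by merging adjacent powers of the same letter.

If the algorithm accepts, the input is satisfiable. We have to prove the converse.

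\subsection{One round of compression.}

Let $\sigma$ be a solution of the current system $\Sys$. For a term $t$ of $\Sys$, a node of $\sigma(t)$ is either \emph{explicit}, if it is a letter of $t$, or it belongs to the value of an occurrence of a variable. If $\sigma(V)=AB$, where $A$ is a context, to \emph{pop $A$ from the top} of $V$ is to replace $V$ by $AV$ in the system, and to give $V$ the value $B$. Popping from the bottom of a context variable is defined symmetrically. Whenever the value of a context variable is trivial, we erase this variable at once.

A round consists of three steps. In each one, we pop so that none of the patterns to be compressed lies partly inside and partly outside the value of an occurrence of a variable. We then replace these patterns by new letters of the same types, both in the system and in the values of the variables. Two patterns receive the same letter if and only if they are equal. The effect on $\sigma(t)$ depends only on this ground term, and preserves its state. So we get a solution of the new system.

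\paragraph{Blocks.}
A \emph{block} is a maximal chain $g^\ell$, $\ell\geq 1$, of copies of one unary letter. From the top of each variable whose value begins with a unary letter, pop the first block of this value. Then, from the bottom of each remaining context variable whose hole has a unary parent, pop the last block. If the value of a variable now begins with a unary letter, the node just above it carries a different letter, and likewise at the bottom. So we can compress all the blocks. Call the new system $\Sys_1$. In it, adjacent unary letters are always distinct.

The popped exponents may be too large to write down, so we justify the step $\Sys\to\Sys_1$ with other exponents. We keep those that are less than $|Q|$. Each other exponent $\ell$ is replaced by $\ell_0+|Q|!\,z$, where $z\in\mathbb{N}$ is a new unknown, and $\ell_0$ is the least integer that is at least $|Q|$ and congruent to $\ell$ modulo $|Q|!$. This does not change the type of $g^\ell$.

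The lengths of the explicit blocks are affine functions of these unknowns. We require that explicit blocks which received the same letter have equal lengths. This linear system has size polynomial in that of $\Sys$, and the true exponents solve it. A linear system with integer coefficients that is solvable in $\mathbb{N}$ has a solution whose binary size is polynomial in that of the system \cite{Pap}. Such a solution defines the powers popped by $\theta$, and the powers to which $\varphi$ sends the new letters of $\Sys_1$. Types are preserved, and $\theta(\Sys)=\varphi(\Sys_1)$. We continue with the solution of $\Sys_1$ that was obtained from $\sigma$.

\paragraph{Pairs.}
Let $p$ be the number of pairs of nodes of $\Sys_1$ that are parent and child, and that both carry unary letters. The two letters of such a pair are distinct. By considering a random partition, we see that the unary letters can be split into classes $\Gamma_1$ and $\Gamma_2$, so that at least $p/4$ of these pairs have the parent in $\Gamma_1$ and the child in $\Gamma_2$.

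Pop from the top of each variable its first letter, if this letter is in $\Gamma_2$. Then pop from the bottom of each remaining context variable its last letter, if this letter is in $\Gamma_1$. If a value still begins with a letter of $\Gamma_2$, the node above it is in $\Gamma_2$. If it still ends with a letter of $\Gamma_1$, the node below it is in $\Gamma_1$. The pairs with parent in $\Gamma_1$ and child in $\Gamma_2$ are disjoint from each other, so we can compress all of them.

\paragraph{Leaves.}
Replace each term variable whose value is a constant by this constant. Then consider each context variable $X$ that is applied to a constant somewhere in the system, and write $\sigma(X)=A\,g(s_1,\dots,\hole,\dots,s_m)$. Replace $X$ everywhere by $X\,g(x_1,\dots,\hole,\dots,x_m)$, and give $X$ the value $A$. Here $x_i$ is $s_i$ if $s_i$ is a constant. Otherwise $x_i$ is a new term variable of value $s_i$, and we say that it is \emph{owned} by $X$.

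Now no term variable has a constant value, and no hole of the value of a context variable is filled by a constant. So a leaf of $\sigma(t)$ and its parent are both explicit, or both in the value of the same occurrence of a variable. We compress each node that has leaves among its children, together with all these leaves.

\subsection{Counting.}

We now finish the proof of Proposition \ref{prop;upper}. Start with a solution of the input, and repeat rounds.

The total size of the terms $\sigma(t)$ never increases. It decreases in the third step, unless all these terms are constants, and in that case no variable is left after this step. So we eventually reach a true system without variables. It remains to bound the size of the systems met on the way.

The number of terms in the system does not change, and the original variables never gain occurrences. A variable owned by $X$ has as many occurrences as $X$ has in the input. As long as both are present, it occurs in the argument of every occurrence of $X$. Therefore, when $X$ is applied to a constant, it owns no variable of the current system. It follows that $X$ never owns more than $r-1$ variables of the current system. So there are always $O(n)$ occurrences of variables.

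Let $N$ be the size of the system at the beginning of a round, and $N_1$ the size of $\Sys_1$. Each popped block contributes at most one letter for each occurrence of the variable, so $N_1\leq N+O(n)$. Let $c$ be the number of occurrences of constants in $\Sys_1$. There are fewer nodes of arity at least $2$ than leaves, so at most $2c+O(n)$ nodes do not carry a unary letter. A node that carries a unary letter is either the parent in one of the $p$ pairs, or the parent of one of these other nodes. Hence
\[ N_1\leq p+4c+O(n).\]
The last two steps add $O(n)$ nodes by popping. They remove at least $p/4$ nodes by compressing pairs, and at least $c-O(n)$ nodes by compressing leaves. So the size at the end of the round is at most
\[ N_1-\frac p4-c+O(n)\;\leq\;\frac34N_1+O(n)\;\leq\;\frac34N+O(n).\]

Thus all the systems have size $O(n)$. Each step involves $O(n)$ letters, and letters of the same type are interchangeable, so their names can be kept short. Each step is therefore a guess of polynomial size, and the algorithm accepts. By Savitch's theorem \cite{Sav}, the problem is in \PSPACE.

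A shortest accepting run repeats no system, so it has at most $2^{n^{O(1)}}$ steps. Pulling a solution back through one step multiplies its size, counted as at least $1$, by at most $2^{n^{O(1)}}$. This gives the bound on the size of solutions. $\square$

\section{The main theorems, and what remains}

\paragraph{Proof of Theorem \ref{theo;main}.}
The language $\calL$ is regular by Lemma \ref{lem;reg}, and it does not depend on the input. By Propositions \ref{prop;sound} and \ref{prop;lift}, the system $\Sys(u,v)$ is satisfiable if and only if $u$ and $v$ are joined by an $R$-path. This system has the announced form, and is computed in polynomial time. So hardness follows from the first part of Lemma \ref{lem;R}. The upper bound is Proposition \ref{prop;upper}. $\square$

\paragraph{Proof of Theorem \ref{theo;size}.}
Take $u$ and $v$ as in the second part of Lemma \ref{lem;R}. The system $\Sys(u,v)$ has size $O(m)$, and is satisfiable by Proposition \ref{prop;lift}. By Proposition \ref{prop;sound}, under every solution the sides of its equation have rank at least $(2^{m+1}-2)/2=2^m-1$. The converse is the second assertion of Proposition \ref{prop;upper}. $\square$

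\paragraph{Limits of the method.}
The constraint is essential in our reduction, since the equations $(E_j)$ alone are always solvable. Branching is essential too, since the automaton compares the weights of sibling subterms. So the argument gives no new lower bound for context unification without constraints, or for word equations. It does show that, unless $\NP=\PSPACE$, a proof that context unification is in \NP\ cannot extend to arbitrary fixed regular constraints.

\end{document}
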